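\documentclass[10pt,letterpaper,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\KK}{\mathbb K}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\hP}{\mathcal P}
\newcommand{\hQ}{\mathcal Q}
\newcommand{\hZ}{\mathcal Z}
\newcommand{\hN}{\mathcal N}
\newcommand{\rP}{\mathrm P}
\newcommand{\bp}{\mathbf p}
\newcommand{\bq}{\mathbf q}
\newcommand{\br}{\mathbf r}
\newcommand{\bL}{\mathbf L}
\newcommand{\se}{\mathsf e}
\newcommand{\sd}{\mathsf d}
\newcommand{\Geo}{\mathrm{Geo}}
\newcommand{\LG}{\mathrm{LG}}
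\newcommand{\RW}{\mathrm{RW}}
\newcommand{\Gav}{\mathrm{Gamma}^{-1}}

\title{Stationary measures for polymers on a strip from a conservation law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, elementary proof of the theorem of Barraquand, Corwin and Yang that the stationary measures of geometric last passage percolation and the log-gamma polymer on a strip are marginals of reweighted pairs of random walks. We let the dual weights of the polymer drive a second polymer. This coupling preserves the law of two independent random walks, and it conserves the functional that appears in the reweighting. Stationarity follows at once for all boundary parameters, with no analytic continuation. One argument covers both models, inhomogeneous weights and all down-right paths. We also prove exponential convergence to the stationary measure, uniformly in the initial condition.
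\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Preface}
In full space, geometric last passage percolation (LPP) and the log-gamma polymer have random walks as stationary measures. The reason is an identity in law for three random variables, known as the Burke property \cite{BCS06,Sep12}. On a strip with two open boundaries the stationary increments are in general correlated. Barraquand, Corwin and Yang \cite{BCY24} discovered that their law is a marginal of two random walks, reweighted by an explicit functional that depends on boundary parameters $u$ and $v$.

Their proof has two stages. They first build a two-layer Gibbs measure of infinite mass, and use Cauchy and Littlewood identities to construct dynamics that preserve it. After one coordinate is fixed, the mass is finite only in the fan region $u+v>0$. They then integrate out the distance between the layers and reach the other parameters by analytic continuation. For the log-gamma polymer this second stage requires showing that the transition operator preserves a space of holomorphic families of exponentially decaying densities.

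We know of no other proof of this theorem. Later work has given integral formulas for these measures \cite{Bar24}, found their limits for wide strips \cite{BW26,Ouy26}, and carried the Gibbs measure method over to matrix-valued polymers \cite{BO25}. For the open KPZ equation, the analogous formula was predicted in \cite{BLD22} and derived in \cite{BCY24} from a conjectural convergence statement. It has since been proved unconditionally in \cite{DGR25} and again in \cite{SY26}. We do not treat that equation here.

The purpose of this paper is to show that the Burke property is enough on the strip as well. We apply it twice, and account for the boundaries with a deterministic identity. The sign of $u+v$ plays no role, and no result of \cite{BCY24} is used.

Sections \ref{sec:LPP} and \ref{sec:LG} state the two main theorems of \cite{BCY24}. Section \ref{sec:idea} describes the proof and the earlier ideas behind it.

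\subsection{Geometric LPP on a strip}\label{sec:LPP}
Fix $N\geq1$ and let $\mathbb S_N=\{(n,m)\in\ZZ^2:0\leq m\leq n\leq m+N\}$. Its left boundary is $\{n=m\}$, its right boundary is $\{n=m+N\}$, and the remaining vertices form the bulk. In all recurrences below, a term indexed by a vertex outside $\mathbb S_N$ is omitted.

\begin{definition}[Geometric LPP]\label{def:LPP}
Let $\Geo(q)$ be the law with mass $(1-q)q^k$ at $k\in\ZZ_{\geq0}$. Suppose that $a,ac_1,ac_2\in(0,1)$. Take independent weights $\omega_{n,m}$, with law $\Geo(a^2)$ in the bulk, $\Geo(ac_1)$ on the left boundary and $\Geo(ac_2)$ on the right boundary. Given real initial values $G(j,0)$, $0\leq j\leq N$, independent of the weights, set
\[
G(n,m)=\omega_{n,m}+\max\big(G(n-1,m),G(n,m-1)\big),\qquad m\geq1.
\]
The vectors $G_k=\big(G(k+j,k)-G(k,k)\big)_{1\leq j\leq N}$, $k\geq0$, form a Markov chain. A stationary measure of this chain is called ergodic if the law of $G_k$ converges to it from every initial condition.
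\end{definition}

\begin{definition}[Reweighted geometric random walks]
Let $\bL_i=(L_i(j))_{1\leq j\leq N}$, $i=1,2$, be independent random walks with $L_i(0)=0$ and $\Geo(a)$ steps. Let $\PP_{\Geo}^{a,c_1,c_2}$ be the probability measure whose density with respect to their joint law is proportional to
\begin{equation}\label{eq:VGeo}
(c_1c_2)^{\max_{1\leq j\leq N}(L_2(j)-L_1(j-1))}\,c_2^{L_1(N)-L_2(N)}.
\end{equation}
\end{definition}

\begin{theorem}[{\cite[Theorem 1.3]{BCY24}}]\label{thm:LPP}
If $a,ac_1,ac_2\in(0,1)$, then \eqref{eq:VGeo} has finite expectation, and the law of $\bL_1$ under $\PP_{\Geo}^{a,c_1,c_2}$ is the unique stationary measure of $(G_k)_{k\geq0}$. It is ergodic.
\end{theorem}

\subsection{Log-gamma polymer on a strip}\label{sec:LG}

\begin{definition}[Log-gamma polymer]\label{def:LG}
Let $\Gav(\theta)$ be the law on $\RR_{>0}$ with density $x^{-\theta-1}e^{-1/x}/\Gamma(\theta)$. Suppose that $\alpha,\alpha+u,\alpha+v>0$. Take independent weights $w_{n,m}$, with law $\Gav(2\alpha)$ in the bulk, $\Gav(\alpha+u)$ on the left boundary and $\Gav(\alpha+v)$ on the right boundary. Given positive initial values $z(j,0)$, $0\leq j\leq N$, independent of the weights, set
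\[
z(n,m)=w_{n,m}\big(z(n-1,m)+z(n,m-1)\big),\qquad m\geq1.
\]
The Markov chain of interest is now $h_k=\big(\log z(k+j,k)-\log z(k,k)\big)_{1\leq j\leq N}$, $k\geq0$.
\end{definition}

\begin{definition}[Reweighted log-gamma random walks]
Let $\bL_1,\bL_2$ be independent random walks with $L_i(0)=0$, whose steps are logarithms of $\Gav(\alpha)$ variables. Let $\PP_{\LG}^{\alpha,u,v}$ be the probability measure whose density with respect to their joint law is proportional to
\begin{equation}\label{eq:VLG}
\Big(\sum_{j=1}^Ne^{L_2(j)-L_1(j-1)}\Big)^{-(u+v)}e^{-v(L_1(N)-L_2(N))}.
\end{equation}
\end{definition}

\begin{theorem}[{\cite[Theorem 1.6]{BCY24}}]\label{thm:LG}
If $\alpha,\alpha+u,\alpha+v>0$, then \eqref{eq:VLG} has finite expectation, and the law of $\bL_1$ under $\PP_{\LG}^{\alpha,u,v}$ is the unique stationary measure of $(h_k)_{k\geq0}$. It is ergodic.
\end{theorem}

Both theorems are special cases of Theorem \ref{thm:main} below, which also contains their inhomogeneous versions \cite[Theorems 2.3 and 3.3]{BCY24}.

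\subsection{Dual weights and a conservation law}\label{sec:idea}
Take $u=v=0$ as the reference model. One step of the recurrence consumes a weight $w_0$ and releases a dual weight $w_1$. Use $w_1$ to update a second, independent random walk, which in turn releases a weight $w_2$. By the Burke property the two updated walks and $w_2$ are again independent, and $w_2$ has the law of $w_0$.

Changing the parameter of one boundary from $0$ to $s$ tilts the law of its weight by $w_0^{-s}$. Write $V$ and $V'$ for the reweighting functional, \eqref{eq:VGeo} or \eqref{eq:VLG}, before and after the step. We show that
\begin{equation}\label{eq:idea}
V\,w_0^{-s}=V'\,w_2^{-s},
\end{equation}
with $s=0$ in the bulk. The left side is the density of the input that we want, up to a constant. The right side says that the updated walks are reweighted by $V'$, and that the remaining tilt falls on the discarded weight $w_2$. This is stationarity.

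The ingredients have a history. Dual weights and Lemma \ref{lem:Burke} are classical, see \cite[Lemma 4.1]{BCS06} and \cite[Lemma 3.2]{Sep12}; we include the proof. Passing dual weights from one copy of a model to the next is the multiline construction of Ferrari and Martin \cite{FM07}. It was developed for LPP and polymers in \cite{FS20,BFS23}, and \cite{CGS24} treats jointly invariant measures in the periodic case. The resulting update of the second layer is a local rule of the RSK correspondence or its geometric lifting \cite{Fom95,OSZ14}. The same formula occurs in \cite{BCY24} as a change of variables in the proofs of the Cauchy and Littlewood identities, and Section 1.6 of that paper suggests that dynamics of RSK type might be used in place of the push-block dynamics chosen there. For open TASEP, a Markov chain on two rows goes back to Duchi and Schaeffer \cite{DS05}. Treating the boundary parameters as a change of measure from $u=v=0$ is the strategy of Dunlap, Gu and Rosati \cite{DGR25} for the open KPZ equation.

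What we add is the observation that this coupling conserves the total interaction between the two layers, and hence satisfies \eqref{eq:idea}. It replaces the Gibbs measure, the summation identities and the analytic continuation.

\subsection{Outline of the paper}
Section \ref{sec:general} puts the two models in a common notation and states the general theorem. Section \ref{sec:local} recalls the Burke property, and Section \ref{sec:twolayer} proves the conservation law. Section \ref{sec:proof} deduces the theorem. Section \ref{sec:Gibbs}, which is not needed for the proof, recovers the Gibbs measure description in the fan region.

\section{Stationary measure for polymers on a strip}

\subsection{Polymers with inhomogeneous weights}\label{sec:general}
We write LPP multiplicatively, through $z=e^G$, $w=e^{\omega}$ and $(a,c_1,c_2)=(e^{-\alpha},e^{-u},e^{-v})$. The two models then correspond to the following choices.
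\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|c|c}
&\text{Geometric LPP}&\text{Log-gamma polymer}\\\hline
\text{Multiplicative group }\KK&\{e^k:k\in\ZZ\}&\RR_{>0}\\
\text{Haar measure }\sd x&\text{counting measure}&dx/x\\
x\oplus y&\max(x,y)&x+y\\
g(x)&\mathbf 1_{x\geq1}&e^{-1/x}
\end{array}
\]
In both cases multiplication distributes over $\oplus$, and
\begin{equation}\label{eq:g}
g(x)g(y)=g\big((x^{-1}\oplus y^{-1})^{-1}\big).
\end{equation}
For $\theta>0$ let $\nu_\theta$ be the probability measure on $\KK$ proportional to $x^{-\theta}g(x)\,\sd x$. It is the law of the exponential of a $\Geo(e^{-\theta})$ variable in the first case, and it is $\Gav(\theta)$ in the second. From the definition,
\begin{equation}\label{eq:tilt}
x^{-s}\,\nu_\theta(dx)=\kappa\,\nu_{\theta+s}(dx)\quad\text{for some }\kappa=\kappa(\theta,s)\in(0,\infty),\qquad\text{whenever }\theta+s>0.
\end{equation}

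A \emph{down-right path} is a sequence $\hP=(\bp_0,\dots,\bp_N)$ in $\mathbb S_N$ with steps $(1,0)$ or $(0,-1)$. Thus $\bp_j$ lies on the diagonal $n-m=j$. We write $\tau_k$ for translation by $(k,k)$, and say that $\hQ$ lies \emph{above} $\hP$ if $\bq_j=\tau_{k_j}\bp_j$ with $k_j\geq0$ for all $j$. Every path lies above the horizontal path $\hP_h=((j,0))_{0\leq j\leq N}$. For an edge $\se$, let $\se^-$ be its left or lower endpoint, and $\se^+$ its right or upper endpoint.

\begin{definition}[Inhomogeneous model]\label{def:model}
Let $(\alpha_i)_{i\in\ZZ}$ be $N$-periodic and let $u,v\in\RR$, with
\begin{equation}\label{eq:param}
\alpha_i>0,\qquad\alpha_i+u>0,\qquad\alpha_i+v>0\qquad\text{for all }i.
\end{equation}
Take independent weights $w_{n,m}$, with law $\nu_{\alpha_n+\alpha_m}$ in the bulk, $\nu_{\alpha_m+u}$ on the left boundary and $\nu_{\alpha_m+v}$ on the right boundary. Given positive values of $z$ on a down-right path, independent of the weights, extend $z$ to the vertices above it by
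\begin{equation}\label{eq:rec}
z(n,m)=w_{n,m}\big(z(n-1,m)\oplus z(n,m-1)\big).
\end{equation}
An edge $\se$ with $\se^+=(n,m)$ is given the label $\alpha_n$ if it is horizontal, and $\alpha_m$ if it is vertical.
\end{definition}

A \emph{layer} on $\hP$ is a positive function $z$ on the vertices of $\hP$, considered up to a constant factor. It is determined by its $N$ increments $z(\se^+)/z(\se^-)$, $\se\in\hP$. Since \eqref{eq:rec} commutes with multiplication of $z$ by a constant, it defines a Markov kernel from layers on $\hP$ to layers on any path above $\hP$.

\begin{definition}[Reweighted random walks on a down-right path]\label{def:measure}
Let $\PP_{\RW}^{\hP}$ be the law of the layer whose increments are independent, an edge with label $\beta$ having an increment of law $\nu_\beta$. For positive functions $z_1,z_2$ on $\hP$, set
\begin{equation}\label{eq:IAB}
I^{\hP}=\bigoplus_{\se\in\hP}\frac{z_2(\se^+)}{z_1(\se^-)},\qquad
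A=I^{\hP}\,\frac{z_1(\bp_0)}{z_2(\bp_0)},\qquad
B=I^{\hP}\,\frac{z_1(\bp_N)}{z_2(\bp_N)},\qquad
V^{\hP}=A^{-u}B^{-v}.
\end{equation}
Multiplying $z_1$ or $z_2$ by a constant leaves $A$ and $B$ unchanged, so $V^{\hP}$ is a function of the two layers. Let $\hZ^{\hP}$ be its expectation under $\PP_{\RW}^{\hP}\otimes\PP_{\RW}^{\hP}$. Let $\rP^{\hP}$ be the law of $z_1$ under the measure $(V^{\hP}/\hZ^{\hP})\,\PP_{\RW}^{\hP}\otimes\PP_{\RW}^{\hP}$.
\end{definition}

\begin{theorem}\label{thm:main}
Assume \eqref{eq:param}. The following hold for both models.
\begin{enumerate}
\item The constant $\hZ^{\hP}$ is finite and does not depend on $\hP$.
\item If the initial layer on $\hP$ has law $\rP^{\hP}$, then the layer on any path $\hQ$ above $\hP$ has law $\rP^{\hQ}$.
\item There are $C<\infty$ and $\rho<1$, depending only on $N$ and the parameters, with the following property. For every $\hP$, every initial condition on $\hP$ and every $k\geq0$, the law of the layer on $\tau_k\hP$ is within $C\rho^k$ of $\rP^{\tau_k\hP}$ in total variation.
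\end{enumerate}
\end{theorem}

To obtain Theorems \ref{thm:LPP} and \ref{thm:LG}, take $\hP=\hP_h$ and $z_i(\bp_j)=e^{L_i(j)}$. Then
\[
A=\bigoplus_{j=1}^Ne^{L_2(j)-L_1(j-1)},\qquad B=A\,e^{L_1(N)-L_2(N)},
\]
so $V^{\hP}$ is \eqref{eq:VGeo} or \eqref{eq:VLG}. When all $\alpha_i$ are equal, $\rP^{\tau_k\hP}$ does not depend on $k$. Hence (2) gives stationarity, and (3) gives ergodicity and uniqueness.

\subsection{Local moves}\label{sec:local}
A \emph{local move} $\hP\mapsto\hP'$ replaces one vertex $\bp$ of $\hP$ by $\bq=\tau_1\bp$, in such a way that $\hP'$ is again a down-right path. The three kinds are shown in Figure \ref{fig:moves}. Every $\hQ$ above $\hP$ is reached by finitely many local moves: among the vertices of $\hP$ not on $\hQ$, one with the smallest $n+m$ can always be moved.

\begin{figure}[h]
\centering
\begin{tikzpicture}[scale=1.1]
\begin{scope}
\draw[very thick] (0,0)--(1,0);
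\draw[dashed] (1,0)--(1,1);
\draw[dotted] (0,0)--(1,1);
\node[below left] at (0,0) {$\bp$};
\node[below right] at (1,0) {$\br$};
\node[above right] at (1,1) {$\bq$};
\node[below] at (0.5,0) {\small $\alpha_m$};
\node[right] at (1,0.5) {\small $\alpha_m$};
\node at (0.5,-0.8) {\small left: $s=u$};
\end{scope}
\begin{scope}[xshift=4cm]
\draw[very thick] (0,1)--(0,0)--(1,0);
\draw[dashed] (0,1)--(1,1)--(1,0);
\node[below left] at (0,0) {$\bp$};
\node[below right] at (1,0) {$\br_1$};
\node[above left] at (0,1) {$\br_2$};
\node[above right] at (1,1) {$\bq$};
\node[below] at (0.5,0) {\small $\alpha_n$};
\node[above] at (0.5,1) {\small $\alpha_n$};
\node[left] at (0,0.5) {\small $\alpha_m$};
\node[right] at (1,0.5) {\small $\alpha_m$};
\node at (0.5,-0.8) {\small bulk: $s=0$};
\end{scope}
\begin{scope}[xshift=8cm]
\draw[very thick] (0,0)--(0,1);
\draw[dashed] (0,1)--(1,1);
\draw[dotted] (0,0)--(1,1);
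\node[below left] at (0,0) {$\bp$};
\node[above left] at (0,1) {$\br$};
\node[above right] at (1,1) {$\bq$};
\node[left] at (0,0.5) {\small $\alpha_m$};
\node[above] at (0.5,1) {\small $\alpha_m$};
\node at (0.5,-0.8) {\small right: $s=v$};
\end{scope}
\end{tikzpicture}
\caption{Local moves to $\bq=(n,m)$, with edge labels. Thick edges are removed and dashed edges are added. On the right boundary we have used $\alpha_{m+N}=\alpha_m$.}
\label{fig:moves}
\end{figure}

Fix a local move. Let $\hN$ be the set of neighbors of $\bp$ on $\hP$. It has two elements in the bulk and one at a boundary. Let $\theta$ be the sum of the labels of the removed edges, and let $s=u$, $0$ or $v$ for a left, bulk or right move. In all three cases the weight at $\bq$ has law $\nu_{\theta+s}$.

For a function $z$ on $\hP$ and $w\in\KK$, define $\Phi(z,w)=(z',\widehat w)$ as follows. The function $z'$ on $\hP'$ agrees with $z$ away from $\bq$, and
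\begin{equation}\label{eq:Phi}
z'(\bq)=w\bigoplus_{\br\in\hN}z(\br),\qquad\qquad\frac1{\widehat w}=\bigoplus_{\br\in\hN}\frac{z(\bp)}{z(\br)}.
\end{equation}
The first formula is the recurrence \eqref{eq:rec}. The second defines the \emph{dual weight} $\widehat w$. The map $\Phi$ is well defined on layers.

\begin{lemma}[Burke property]\label{lem:Burke}
If $(z,w)\sim\PP_{\RW}^{\hP}\otimes\nu_\theta$, then $\Phi(z,w)\sim\PP_{\RW}^{\hP'}\otimes\nu_\theta$.
\end{lemma}

\begin{proof}
Only the increments on the removed and added edges are involved. At a boundary, the new increment is $w$ and $\widehat w$ is the old increment. So $\Phi$ exchanges two independent $\nu_\theta$ variables.

In the bulk, let $x=z(\br_1)/z(\bp)\sim\nu_{\alpha_n}$ and $y=z(\br_2)/z(\bp)\sim\nu_{\alpha_m}$, and put $t=x/y$. By \eqref{eq:Phi}, the old increments and the new increments $x'=z'(\bq)/z(\br_2)$, $y'=z'(\bq)/z(\br_1)$ are
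\[
(x,y)=\widehat w\cdot(1\oplus t,\ 1\oplus t^{-1}),\qquad\qquad(x',y')=w\cdot(1\oplus t,\ 1\oplus t^{-1}).
\]
The change of variables $(x,y)\mapsto(t,x)\mapsto(t,\widehat w)$ preserves Haar measure on $\KK^2$, since each step multiplies one coordinate by a function of the other, up to an inversion and a swap. By \eqref{eq:g},
\[
x^{-\alpha_n}g(x)\,y^{-\alpha_m}g(y)=(1\oplus t)^{-\alpha_n}(1\oplus t^{-1})^{-\alpha_m}\cdot\widehat w^{-\theta}g(\widehat w).
\]
Hence $t$, $\widehat w$ and $w$ are independent, and $\widehat w\sim\nu_\theta$. Exchanging $w$ and $\widehat w$ therefore preserves their joint law, and it turns $(x,y,w)$ into $(x',y',\widehat w)$.
\end{proof}

\subsection{Two-layer dynamics}\label{sec:twolayer}
Given functions $z_1,z_2$ on $\hP$ and a weight $w_0$, apply $\Phi$ twice:
\begin{equation}\label{eq:twice}
(z_1',w_1)=\Phi(z_1,w_0),\qquad\qquad(z_2',w_2)=\Phi(z_2,w_1).
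\end{equation}

\begin{lemma}[Conservation law]\label{lem:conservation}
We have $I^{\hP'}(z_1',z_2')=I^{\hP}(z_1,z_2)$ and
\begin{equation}\label{eq:key}
V^{\hP}(z_1,z_2)\,w_0^{-s}=V^{\hP'}(z_1',z_2')\,w_2^{-s}.
\end{equation}
\end{lemma}

\begin{proof}
Use \eqref{eq:Phi} first for $w_1$ and then for $z_2'(\bq)$:
\[
\bigoplus_{\br\in\hN}\frac{z_2'(\bq)}{z_1(\br)}=\frac{z_2'(\bq)}{w_1\,z_1(\bp)}=\bigoplus_{\br\in\hN}\frac{z_2(\br)}{z_1(\bp)}.
\]
The left side is the contribution of the added edges to $I^{\hP'}$, and the right side is that of the removed edges to $I^{\hP}$. The other terms agree, so $I$ is conserved.

A bulk move leaves the endpoints of the path in place. It therefore preserves $A$ and $B$, which gives \eqref{eq:key} with $s=0$. For a boundary move, \eqref{eq:Phi} reads
\[
z_1'(\bq)=w_0w_1\,z_1(\bp),\qquad\qquad z_2'(\bq)=w_1w_2\,z_2(\bp).
\]
So the ratio $z_1/z_2$ at the moving endpoint is multiplied by $w_0/w_2$. A left move thus multiplies $A$ by $w_0/w_2$ and preserves $B$, and a right move does the reverse. Since $V=A^{-u}B^{-v}$, this gives \eqref{eq:key}.
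\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of (1) and (2)]
We first show that $\hZ^{\hP_h}<\infty$. Let $x_i$ and $y_i$ be the increments of $z_1$ and $z_2$ along $\hP_h$. They are independent with law $\nu_{\alpha_i}$, and
\[
A=\bigoplus_{j=1}^N\frac{y_1\cdots y_j}{x_1\cdots x_{j-1}},\qquad\qquad B=\bigoplus_{j=1}^N\frac{x_j\cdots x_N}{y_{j+1}\cdots y_N}.
\]
Let $\gamma=\max(0,-u,-v)$, so that $\gamma<\min_i\alpha_i$ by \eqref{eq:param}. If $u\geq0$, then $A^{-u}\leq y_1^{-u}$. If $u<0$, then $A^{-u}$ is at most $N^{|u|}$ times the sum of the $|u|$-th powers of the terms of $A$. In either case $A^{-u}$ is bounded by a constant times a finite sum of monomials, in which each $x_i$ has exponent at most $0$ and each $y_i$ has exponent at most $\gamma$. The same holds for $B^{-v}$ with the roles of $x$ and $y$ exchanged. So $V^{\hP_h}$ is bounded by a constant times a finite sum of monomials with all exponents at most $\gamma$. Each has finite expectation by \eqref{eq:tilt}.

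Now fix a local move $\hP\mapsto\hP'$. Let $\EE$ denote expectation with
\[
(z_1,z_2,w_0)\sim\PP_{\RW}^{\hP}\otimes\PP_{\RW}^{\hP}\otimes\nu_\theta,
\]
and define $z_1',z_2',w_1,w_2$ by \eqref{eq:twice}. By Lemma \ref{lem:Burke}, the variables $z_1',z_2,w_1$ are independent, with $z_1'\sim\PP_{\RW}^{\hP'}$ and $w_1\sim\nu_\theta$. A second application gives
\[
(z_1',z_2',w_2)\sim\PP_{\RW}^{\hP'}\otimes\PP_{\RW}^{\hP'}\otimes\nu_\theta.
\]
For a measurable function $F\geq0$ on layers, Lemma \ref{lem:conservation} and \eqref{eq:tilt} then yield
\begin{equation}\label{eq:main}
\EE\big[F(z_1')\,V^{\hP}(z_1,z_2)\,w_0^{-s}\big]
=\EE\big[F(z_1')\,V^{\hP'}(z_1',z_2')\,w_2^{-s}\big]
=\kappa\,\EE\big[F(z_1')\,V^{\hP'}(z_1',z_2')\big],
\end{equation}
where $\kappa=\kappa(\theta,s)$. Taking $F=1$ gives $\kappa\hZ^{\hP}=\kappa\hZ^{\hP'}$. Every path is reached from $\hP_h$ by local moves, so (1) follows.

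Divide \eqref{eq:main} by $\kappa\hZ^{\hP}=\kappa\hZ^{\hP'}$. By \eqref{eq:tilt}, the left side becomes the mean of $F(z_1')$ when $z_1\sim\rP^{\hP}$ and $w_0\sim\nu_{\theta+s}$ are independent. This is one step of the recurrence \eqref{eq:rec}, with the correct weight. The right side becomes $\int F\,d\rP^{\hP'}$. This proves (2) for one local move. Each move uses a fresh weight, so the general case follows by iteration.
\end{proof}

\begin{proof}[Proof of (3)]
We verify Doeblin's condition. Call $\tau_\ell\hP_h$ row $\ell$. We claim that there are $\varepsilon\in(0,1)$ and a probability measure $\mu$ such that, for every $\ell$ and every deterministic initial condition on row $\ell$, the law of the layer on row $\ell+N+1$ is at least $\varepsilon\mu$. Constants below depend only on $N$ and the parameters.

The value $z(\ell,\ell)$ is not used by the recurrence, and we normalize $\max_{1\leq j\leq N}z(\ell+j,\ell)=1$. With probability bounded below, all weights in rows $\ell+1,\dots,\ell+N$ lie in $[1,2]$. On this event the values $\zeta_0,\dots,\zeta_N$ of $z$ on row $\ell+N$ satisfy
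\[
1\leq\zeta_j\leq K:=4^{N(N+1)}.
\]
The lower bound holds because every vertex of that row can be reached by an up-right path from every $(\ell+i,\ell)$, $1\leq i\leq N$. The upper bound holds because each use of \eqref{eq:rec} multiplies the running maximum by at most $4$. For LPP these weights all equal $1$, and so do the $\zeta_j$. Thus $\zeta_j\in\KK$ in both models.

Given such $\zeta$, the values $\zeta'_0,\dots,\zeta'_N$ on the next row have density $\prod_{j=0}^Nf_j(\zeta_j'/d_j)$ with respect to Haar measure on $\KK^{N+1}$. Here $f_j$ is the density of the $j$-th weight in that row, and $d_j=\zeta'_{j-1}\oplus\zeta_{j+1}$, with $\zeta'_{-1}$ and $\zeta_{N+1}$ omitted. Consider the box
\[
R=\big\{\zeta'\in\KK^{N+1}:Ke^{2j}\leq\zeta'_j\leq Ke^{2j+1}\text{ for }0\leq j\leq N\big\},
\]
which has finite positive Haar measure. On $R$ we have $1\leq d_j\leq Ke^{2j}$, so $1\leq\zeta_j'/d_j\leq Ke^{2N+1}$. The $f_j$ are bounded below on this range. The claim follows, with $\mu$ the law of the layer given by a Haar-uniform point of $R$.

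By the claim, the kernel across $N+1$ rows has the form $\varepsilon\mu+(1-\varepsilon)\mathsf U$ with $\mathsf U$ Markov. It therefore contracts total variation distance by the factor $1-\varepsilon$, and no Markov kernel increases that distance. Now let $\hP$ start at $(\ell,\ell)$. Row $\ell$ lies above $\hP$, and for $k\geq N$ the path $\tau_k\hP$ lies above row $\ell+k-N$. Hence any two initial conditions on $\hP$ give laws on $\tau_k\hP$ within $(1-\varepsilon)^{\lfloor(k-N)/(N+1)\rfloor}$ of each other. Take one of them to be $\rP^{\hP}$ and apply (2).
\end{proof}

\subsection{Two-layer Gibbs measure}\label{sec:Gibbs}
We finish by locating the Gibbs measure of \cite[Sections 2.2 and 3.2]{BCY24} in this picture. In our notation, its weight on pairs of functions $z_1,z_2:\hP\to\KK$ is proportional to the density of $\PP_{\RW}^{\hP}\otimes\PP_{\RW}^{\hP}$ times
\[
\Big(\frac{z_1(\bp_0)}{z_2(\bp_0)}\Big)^{-u}\Big(\frac{z_1(\bp_N)}{z_2(\bp_N)}\Big)^{-v}\prod_{\se\in\hP}g\Big(\frac{z_1(\se^-)}{z_2(\se^+)}\Big)
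=V^{\hP}\cdot I^{u+v}g(1/I),\qquad I=I^{\hP},
\]
where we have used \eqref{eq:g} and \eqref{eq:IAB}. Multiplying $z_2$ by a constant multiplies $I$ by that constant and leaves both layers unchanged. Integrating over the constant gives the factor $\int_\KK I^{u+v}g(1/I)\,\sd I$, which does not depend on the layers and is finite exactly when $u+v>0$. In that region the normalized first-layer marginal of the Gibbs measure is therefore $\rP^{\hP}$. So Theorem \ref{thm:main} also gives the stationarity of this marginal on general down-right paths, proved in \cite[Sections 2.5 and 3.4]{BCY24}.

\begin{remark}
This computation shows why no analytic continuation was needed. The restriction $u+v>0$ comes entirely from the factor $I^{u+v}g(1/I)$. Under the dynamics \eqref{eq:twice} that factor is a function of a conserved quantity, so it has no bearing on stationarity and can be left out from the start.
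\end{remark}

\end{document}
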